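# The limits of decidability for modal logics of cone-shaped directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cone Logic is a modal logic of the rational plane whose modalities range over the quadrants around a point. Its satisfiability problem is PSPACE-complete, and its inventors expected their method to extend to higher dimensions and to finer partitions of the plane. We show that both extensions are undecidable, and we determine their exact complexity. Let $m$ hyperplanes, meeting only in the origin, cut $d$-dimensional space into cones, and take one modality for each open cone. Over $\mathbb Q^d$, satisfiability is decidable only for $m=d=2$. It is $\Pi^0_1$-complete for $m=d\ge3$ and $\Sigma^1_1$-complete for $m>d$. Over $\mathbb R^d$, it is $\Sigma^1_1$-complete whenever $m\ge3$. In particular, the logics of six or eight directions in the plane have no recursive axiomatization. The same holds for a temporal logic that compares intervals by start, end, and duration.

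## 1. Introduction

Directions are among the most common ways of describing space without coordinates. Statements such as "every harbour has a town to its north-east" occur in geographical databases, in navigation, and in everyday language. A modal logic with one modality per direction is the simplest formalism that can quantify in this way.

A direction has two standard readings [3]. In the *projection-based* reading, "north" is a half-line. This leads to Venema's Compass Logic [16], which is undecidable [10, 14]. In the *cone-shaped* reading, "north" is a sector. Montanari, Puppis, and Sala [11] introduced Cone Logic, whose sectors are the four quadrants, and proved it PSPACE-complete over the rational plane.

Their result suggests that replacing lines by cones is what restores decidability. Accordingly, they proposed two generalizations: the $2^d$ cones of $d$-dimensional space, and partitions of the plane into more than four cones. They expected their results, including the tree-like model property behind their algorithm, to carry over to both, possibly at a higher cost [11, Section 8].

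In this paper we show that neither generalization is decidable. We consider every partition of $d$-dimensional space by $m$ hyperplanes that meet only in the origin, and we allow only the modalities of the open cones. The complexity of satisfiability turns out to depend on $m$ and $d$ alone (Theorem 6.2):

| | over $\mathbb Q^d$ | over $\mathbb R^d$ |
|---|---|---|
| $m=d=2$ | in PSPACE [11] | not treated here |
| $m=d\ge 3$ | $\Pi^0_1$-complete | $\Sigma^1_1$-complete |
| $m>d$ | $\Sigma^1_1$-complete | $\Sigma^1_1$-complete |

Thus, over the rationals, the four quadrants give the only decidable member of the family. Adding a single line to the plane is worse than adding any number of dimensions: the valid formulas cease to be recursively enumerable.

Both lower bounds simulate an automaton with two heads that read the same infinite word at different speeds. In three dimensions, the word is written on a chain of points, and the heads consult it through different pairs of coordinates. In the plane, the word is not written down. It is the continued fraction expansion of the ratio of two distances, and each head recovers it by running Euclid's algorithm on its own copy of these distances.

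**Related work.** The closest work is [11], which supplies the first row of the table. The undecidability results for Compass Logic [10, 14] and for three-dimensional products of modal logics [6] use modalities along the axes, which our languages lack. Hirsch and Reynolds [8] proved PSPACE-completeness for one cone and its opposite in the real plane. For the light cones of higher-dimensional spacetime, Hirsch and McLean [7] proved EXPTIME-hardness.

The nearest relative of our three-dimensional result is Kieroński's theorem that two-variable logic with three linear orders is undecidable [9]. That logic has equality, and its orders are chosen freely. Our structures are fixed, and a cone modality cannot see points that share a coordinate with the current one. The planar case needs a different argument, since its three orders are tied by a linear equation. Constraint calculi with arbitrarily many directions were studied by Renz and Mitra [13], who observed that such calculi can emulate a coordinate system.

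Several ingredients of our reductions are classical. Checking computations with two heads goes back to Rosenberg [15], and the use of recurrence for $\Sigma^1_1$-hardness to Harel [4]. Stopwatches are a known source of undecidability in hybrid automata [5]. Euclid's algorithm on an irrational ratio, performed with lines of three slopes, appears in the theory of signal machines [1, 2]. The task here is to enforce such behaviour with open cones only.

**Structure of the paper.** Section 2 defines the logics and isolates two basic cases. Section 3 introduces the machinery common to both. Sections 4 and 5 prove the lower bounds in three dimensions and in the plane. Section 6 gives the upper bounds and the classification. Section 7 applies the planar construction to interval temporal logic, and Section 8 discusses further questions.

## 2. The logics

Throughout, $\mathbb F$ is $\mathbb Q$ or $\mathbb R$. An *arrangement* in dimension $d\ge2$ is a finite set $H$ of pairwise non-proportional linear forms with rational coefficients, whose only common zero in $\mathbb R^d$ is the origin. We write $m=|H|$, so that $m\ge d$.

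A *sign pattern* assigns $\uparrow$ or $\downarrow$ to some of the forms. It describes the set of vectors on which these forms are positive or negative, respectively. The *cones* of $H$ are the non-empty sets described by patterns that assign a sign to every form. The formulas of $\mathrm{CL}(H)$ are
$$\varphi::=a\mid\neg\varphi\mid\varphi\vee\varphi\mid\Diamond_K\varphi ,$$
where $a$ is a proposition letter and $K$ is a cone. A model labels each point of $\mathbb F^d$ with a set of letters. The formula $\Diamond_K\varphi$ holds at $p$ if $\varphi$ holds at some $q\in\mathbb F^d$ with $q-p\in K$.

Rational rescalings of the forms and rational changes of coordinates do not affect the logic. So for $m=d$ there is just one logic, that of the $2^d$ open orthants. For $m=d=2$, its modalities are the four cone-shaped modalities of Cone Logic.

**Lemma 2.1.** *Let a sign pattern describe a non-empty set $C$, and let $K_1,\dots,K_r$ be the cones contained in $C$, in any order. Then $\Diamond_{K_1}\cdots\Diamond_{K_r}\varphi$ holds at $p$ if and only if $\varphi$ holds at some $q$ with $q-p\in C$.*

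*Proof.* The sum $S=K_1+\dots+K_r$ is open, convex, and contained in $C$. Its closure contains every $K_i$, and hence $C$. An open convex set is the interior of its closure, so $S=C$.

If $v\in C$ is rational, its decompositions in $K_1\times\dots\times K_r$ form a non-empty, relatively open subset of a rational affine space. Hence one of them is rational. ∎

We name these derived modalities by their patterns. For instance, $\langle f{\uparrow},g{\downarrow}\rangle\varphi$ says that $\varphi$ holds at a point where $f$ is larger and $g$ is smaller. The empty pattern gives the modality $\mathsf E$ ("somewhere"), with dual $\mathsf A$ ("everywhere").

Two points *cross in* $(f,g)$ if one has strictly larger $f$ and the other has strictly larger $g$. The corresponding modality is
$$\langle f\bowtie g\rangle\varphi=\langle f{\uparrow},g{\downarrow}\rangle\varphi\vee\langle f{\downarrow},g{\uparrow}\rangle\varphi .$$

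Two arrangements play a special role:

- $H_{\rm oct}=\{x,y,z\}$ in dimension 3, with eight cones;
- $H_{\rm hex}=\{x,y,s\}$ in dimension 2, where $s=x+y$, with six cones.

**Example 2.2.** In $\mathrm{CL}(H_{\rm hex})$, a letter $u$ defines a curve. Put
$$U=\langle y{\downarrow},s{\downarrow}\rangle u,\qquad V=\langle y{\uparrow},s{\uparrow}\rangle\neg U,\qquad h(\xi)=\inf_{q\models u}\max\bigl(y(q),\,s(q)-\xi\bigr)\quad(\xi\in\mathbb R).$$
Then $U$ holds exactly where $y>h(x)$. The function $h(\xi)$ is non-increasing and $\xi+h(\xi)$ is non-decreasing. So $h$ is either identically $\pm\infty$, or real-valued and continuous.

Moreover, $V$ holds exactly where $y<h(x)$. If $y(p)<h(x(p))$, a point just above $p$ is a witness for $V$. Conversely, let $q$ be a witness, so that $y(q)\le h(x(q))$. If $x(q)\ge x(p)$, then $y(p)<y(q)\le h(x(p))$. Otherwise $s(p)<s(q)\le x(p)+h(x(p))$.

Every real-valued $h$ with the two monotonicity properties arises in this way, by letting $u$ hold where $y>h(x)$. The heights of the curve may be irrational even when $\mathbb F=\mathbb Q$.

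The next lemma allows us to concentrate on the two special arrangements.

**Lemma 2.3.** *Over either field, satisfiability for $\mathrm{CL}(H_{\rm oct})$ reduces to that for $\mathrm{CL}(H)$ if $d\ge3$, and satisfiability for $\mathrm{CL}(H_{\rm hex})$ reduces to that for $\mathrm{CL}(H)$ if $m>d$.*

*Proof.* Choose a basis $f_1,\dots,f_d\in H$. In the first case, put $r=3$ and let $f_1,f_2,f_3$ stand for $x,y,z$.

In the second case, take another form $g=\sum c_if_i$ of $H$. At least two coefficients are non-zero, and after reordering and rescaling we have $c_1=c_2=1$. Put $r=2$ and let $f_1,f_2,g$ stand for $x,y,s$.

For a fresh letter $o$, define
$$\chi=o\wedge\mathsf A\bigwedge_{i>r}\bigl(o\to\neg\langle f_i{\uparrow}\rangle o\bigr),\qquad e=\bigwedge_{i>r}\bigl(\neg\langle f_i{\uparrow}\rangle o\wedge\neg\langle f_i{\downarrow}\rangle o\bigr).$$
If $\chi$ holds at $p$, then $e$ holds exactly on the affine subspace through $p$ on which $f_{r+1},\dots,f_d$ are constant. This subspace is a copy of $\mathbb F^r$. On it, the three chosen forms agree, up to additive constants, with the forms they stand for.

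Given $\varphi$, recursively replace every $\Diamond_K\psi$ by $\langle\sigma\rangle(e\wedge\psi)$, where $\sigma$ is the pattern of $K$ on the chosen forms. The conjunction of the result with $\chi$ is equi-satisfiable with $\varphi$. ∎

## 3. Basic machinery: automata, tapes, windows, and walkers

A *two-head automaton* $\mathcal A$ has a finite set $Q$ of states, an initial state, a set $\Delta\subseteq Q\times\{1,2\}\times\{0,1\}\times Q$ of transitions, and a set $F\subseteq\Delta$. In a transition $(q,k,a,q')$, head $k$ reads the bit $a$ and advances.

A *run* is an infinite sequence $\tau_1\tau_2\cdots$ of consecutive transitions, starting in the initial state, such that the bits read by each head form a finite or infinite prefix of one word $w\in\{0,1\}^\omega$. The run is *accepting* if $\tau_n\in F$ infinitely often. The automaton is *fair* if, in every run, each head reads both bits infinitely often.

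**Lemma 3.1.** *For fair two-head automata, the existence of a run is $\Pi^0_1$-hard, and the existence of an accepting run is $\Sigma^1_1$-hard.*

*Proof.* Let $M$ be a non-deterministic Turing machine with a one-way tape, initially blank. Whether $M$ has an infinite computation is $\Pi^0_1$-hard. Whether it has one that enters the initial state infinitely often is $\Sigma^1_1$-complete [4].

Write the $n$-th configuration as the contents of the first $n+1$ cells, with the state attached to the scanned cell, followed by a separator. Encode the symbols by binary words of equal length, each containing both bits.

The automaton first makes head 1 read the initial configuration. It then works in rounds. In each round it guesses an instruction of $M$, and head 2 reads the configuration last read by head 1. Meanwhile, symbol by symbol and with bounded delay, head 1 must read the result of applying the instruction, one cell longer. The automaton blocks if the instruction does not apply or a symbol is wrong.

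By induction, every round is finite. Hence the automaton is fair, and its runs correspond to the infinite computations of $M$. Let $F$ consist of the last transitions of the rounds whose instruction enters the initial state. ∎

We now describe how a formula can write a sequence on a set of points and read it back. A *label set* consists of a symbol $\rhd$ and all pairs $(\gamma,j)$, where $\gamma$ ranges over a finite set and $j\in\mathbb Z/9\mathbb Z$. We call $j$ the *phase* of the label. The phase of $\rhd$ is $0$.

Take a letter $T_\lambda$ for each label $\lambda$. Write $T$ for the disjunction of these letters, and $T^j$ for the disjunction of those of phase $j$.

**Definition 3.2.** Let $G$ be a set of forms. We say that $T$ is a *tape for* $G$ if the following formulas hold everywhere:

- **(T1)** $T_\lambda\to\neg T_\mu$, for $\lambda\ne\mu$;
- **(T2)** $T\to\neg\langle f{\uparrow},g{\downarrow}\rangle T$, for distinct $f,g\in G$;
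- **(T3)** $T_\lambda\to\neg\langle f{\uparrow}\rangle T_\rhd$, for $\lambda\neq\rhd$ and $f\in G$.

By T2 and T3, we can fix a linear order on the points of a tape in which every $f\in G$ is non-decreasing and the points labelled $\rhd$ come first. A *block* is a maximal convex subset of this order with constant label. We denote by $B_0$ the block labelled $\rhd$, and by $B_{n+1}$ the block immediately after $B_n$, when these exist. Nothing so far makes the blocks discretely ordered.

Fix distinct $f,g\in G$. The *window* of a point $c$ is the set of tape points that cross $c$ in $(f,g)$. We say that $c$ *reads* $\lambda$ if its window is non-empty and entirely labelled $\lambda$. This is expressed by
$$\mathrm{read}_T^{f,g}(\lambda)=\langle f\bowtie g\rangle T_\lambda\wedge\bigwedge_{\mu\ne\lambda}\neg\langle f\bowtie g\rangle T_\mu .$$

**Definition 3.3.** A *walker* is a sequence of points $c_0,c_1,\dots$ that read labels $\lambda_0=\rhd,\lambda_1,\dots$ and satisfy, for all $n$:

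- $c_n$ and $c_{n+1}$ cross in $(f,g)$;
- either $\lambda_{n+1}=\lambda_n$, or the phase of $\lambda_{n+1}$ is that of $\lambda_n$ plus one.

A walker can neither skip a block nor turn back.

**Lemma 3.4.** *For every walker and every $n$, the block $B_{e(n)}$ exists and contains the window of $c_n$, where $e(n)$ is the number of $i<n$ with $\lambda_{i+1}\ne\lambda_i$.*

*Proof.* Write $p\le q$ if $f(p)\le f(q)$ and $g(p)\le g(q)$. Two points cross exactly when they are incomparable for $\le$.

Suppose that $c$ and $c'$ are equal or cross. Let $a,b,a'$ be tape points in increasing order, with $a$ in the window of $c$ and $a'$ in that of $c'$. We claim that $b$ is in one of the two windows. Otherwise $b$ is comparable with both $c$ and $c'$. Now $b\le c$ would give $a\le c$, so $c\le b$. Likewise $b\le c'$. If $c$ and $c'$ cross, then $c\le c'$ is a contradiction. If $c=c'$, then $c\le b\le a'$ is a contradiction.

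It follows that each window is convex, and that the union of the windows of $c_n$ and $c_{n+1}$ is convex.

We now argue by induction on $n$. The window of $c_0$ lies in $B_0$. Suppose that the window of $c_n$ lies in $B_e$, and that $B_0,\dots,B_e$ have phases $0,\dots,e$ modulo 9.

If $\lambda_{n+1}=\lambda_n$, the union of the two windows is convex with constant label, so it lies in $B_e$. Otherwise, the window of $c_{n+1}$ lies in a block adjacent to $B_e$, of phase $e+1$. The block before $B_e$, if there is one, has phase $e-1$. So the window lies in $B_{e+1}$. ∎

## 4. From two-head automata to the eight octants

Fix a fair automaton $\mathcal A$. We use two tapes:

- the *run tape* $R$, for $\{x,y\}$, with labels $\rhd$ and $(\tau,j)$, where $\tau\in\Delta$;
- the *word tape* $W$, for $\{x,y,z\}$, with labels $\rhd$ and $(a,j)$, where $a\in\{0,1\}$.

Each head $k$ is represented by a sequence of points that is a walker on both tapes. It reads $R$ through $(x,y)$ and $W$ through $(f_k,z)$, where $f_1=x$ and $f_2=y$.

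Let $\lambda,\lambda'$ be labels of $R$, and let $\mu,\mu'$ be labels of $W$. We call $(\lambda',\mu')$ a *$k$-successor* of $(\lambda,\mu)$ if the following hold.

- $\lambda'=(\tau,j+1)$, where $j$ is the phase of $\lambda$. The transition $\tau$ starts in the state where the transition of $\lambda$ ends, or in the initial state if $\lambda=\rhd$.
- If head $k$ reads $a$ in $\tau$, then $\mu'=(a,i+1)$, where $i$ is the phase of $\mu$. If the other head moves in $\tau$, then $\mu'=\mu$.

Take letters $C_{k,\lambda,\mu}$, and let
$$\mathrm{step}_k\,\psi=\langle f_k{\uparrow},f_{3-k}{\downarrow},z{\downarrow}\rangle\psi\vee\langle f_k{\downarrow},f_{3-k}{\uparrow},z{\uparrow}\rangle\psi .$$
The two points involved in such a step cross both in $(x,y)$ and in $(f_k,z)$.

The formula $\varphi_{\mathcal A}$ asserts $\mathsf E\,C_{1,\rhd,\rhd}\wedge\mathsf E\,C_{2,\rhd,\rhd}$, that $R$ and $W$ are tapes, and that the following hold everywhere:

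- **(O1)** $C_{k,\lambda,\mu}\to\mathrm{read}_R^{x,y}(\lambda)\wedge\mathrm{read}_W^{f_k,z}(\mu)$;
- **(O2)** $C_{k,\lambda,\mu}\to\bigvee\mathrm{step}_k\,C_{k,\lambda',\mu'}$, the disjunction ranging over the $k$-successors of $(\lambda,\mu)$.

Let $R^{\rm acc}$ be the disjunction of the letters $R_{(\tau,j)}$ with $\tau\in F$, and let $N$ be a fresh letter. The formula $\varphi^+_{\mathcal A}$ asserts $\varphi_{\mathcal A}$ and that, everywhere:

- **(O3)** $\langle x{\uparrow},y{\uparrow}\rangle R^{\rm acc}$;
- **(O4)** $\langle x\bowtie y\rangle N$, and $N\to\neg\bigwedge_j\langle x\bowtie y\rangle R^j$.

**Proposition 4.1 (completeness).** *If $\mathcal A$ has a run, then $\varphi_{\mathcal A}$ is satisfiable over $\mathbb F^3$. If it has an accepting run, then so is $\varphi^+_{\mathcal A}$.*

*Proof.* Let $\tau_1\tau_2\cdots$ be a run on $w=w_1w_2\cdots$. Let $p_k(n)$ be the number of moves of head $k$ among $\tau_1,\dots,\tau_n$. By fairness, for every $t\ge0$ there is a first index $i_k(t)$ and a last index $j_k(t)$ at which $p_k$ equals $t$. Put $\lambda_0=\mu_0=\rhd$, and for positive indices put $\lambda_n=(\tau_n,n)$ and $\mu_t=(w_t,t)$.

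The tape $R$ consists of the points $(4n,4n,0)$, labelled $\lambda_n$. The tape $W$ consists of the points
$$\bigl(4i_1(t),4i_2(t),4t\bigr)\quad\text{and}\quad\bigl(4j_1(t),4j_2(t),4t\bigr),$$
both labelled $\mu_t$. Conditions T1–T3 hold, since $i_k(t)\le j_k(t)<i_k(t+1)$.

For each $k$ and $n$, let $t=p_k(n)$ and $\varepsilon=(-1)^n$. Put the letter $C_{k,\lambda_n,\mu_t}$ on the point $c_{k,n}$ with coordinates
$$f_k=4n+3\varepsilon,\qquad f_{3-k}=4n-3\varepsilon,\qquad z=4t-3\varepsilon .$$

In $(x,y)$, this point crosses only the $n$-th point of $R$. Now consider $(f_k,z)$. The points of $W$ with index greater than $t$ have $f_k\ge4n+4$ and $z\ge4t+4$, so they do not cross $c_{k,n}$. Symmetrically, neither do those with smaller index. Of the two points with index $t$, the first crosses $c_{k,n}$ if $n$ is even, and the second does if $n$ is odd. This proves O1.

From $c_{k,n}$ to $c_{k,n+1}$, the value of $t$ grows by $0$ or $1$. For even $n$, the coordinate $f_k$ decreases and the other two increase. For odd $n$, the opposite happens. This proves O2.

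If the run is accepting, O3 holds. Finally, let $N$ hold where $|x-y|<1$. Every point crosses such a point in $(x,y)$, and such a point crosses at most one point of $R$. This proves O4. ∎

**Proposition 4.2 (soundness).** *If $\varphi_{\mathcal A}$ is satisfiable over $\mathbb F^3$, then $\mathcal A$ has a run. If $\varphi^+_{\mathcal A}$ is satisfiable over $\mathbb R^3$, then $\mathcal A$ has an accepting run.*

*Proof.* For each $k$, start from a point satisfying $C_{k,\rhd,\rhd}$ and apply O2 repeatedly. By O1, the resulting sequence is a walker on both tapes.

On $R$, the label changes at every step. By Lemma 3.4, the $n$-th point of either sequence reads the label of the block $B_n$ of $R$. So both sequences follow the same consecutive transitions $\tau_1\tau_2\cdots$.

On $W$, the label of sequence $k$ changes exactly when head $k$ moves. By Lemma 3.4, the $t$-th bit read by either head is the bit of the $t$-th block of $W$. Hence $\tau_1\tau_2\cdots$ is a run.

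Now assume $\mathbb F=\mathbb R$ and O3–O4. Choose a point $a_n$ in each block $B_n$ of $R$. The sequences $x(a_n)$ and $y(a_n)$ are non-decreasing. Let $x^*$ and $y^*$ be their limits.

Suppose that both limits are finite. By O4, the point $(x^*,y^*,0)$ crosses a point $q$ satisfying $N$. Crossing is an open condition, so $q$ crosses $a_n$ for all large $n$. These points have all nine phases, contrary to O4.

Suppose that exactly one limit is finite, say $x^*$. By O3 there is a tape point with $x>x^*$. It crosses $a_n$ for large $n$, contrary to T2.

So both limits are infinite. Then every point of $R$ precedes some $a_n$, and hence lies in one of the blocks $B_0,B_1,\dots$. By O3, infinitely many of these blocks carry transitions from $F$. ∎

## 5. From two-head automata to six cones of the plane

In the plane, we first replace the automaton by a device that works with real numbers. We then draw the values of its registers as curves.

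### 5.1. Stopwatch programs

A *stopwatch program* has finitely many registers and a finite directed graph of states, with an initial state and a set of accepting states. Each state specifies a set of *running* registers and a set of *tests* of the form $h_i\le h_{i'}$.

An *execution* consists of a path $\gamma_1\gamma_2\cdots$ from the initial state, real times $x_1<x_2<\cdots$, and a continuous real function $h_i$ of time for each register. On $[x_n,x_{n+1}]$, the registers running in $\gamma_n$ have slope $-1$, the others are constant, and the tests of $\gamma_n$ hold.

The execution is *accepting* if it visits accepting states infinitely often. It is *tame* if all register values lie in $(0,1)$ and $x_{n+1}-x_n\le1$ for all $n$, with equality for odd $n$.

**Lemma 5.1.** *From a fair automaton $\mathcal A$ one can compute a stopwatch program $\mathcal P$ with the following properties. If $\mathcal A$ has an accepting run, then $\mathcal P$ has a tame accepting execution. If $\mathcal P$ has an accepting execution, then $\mathcal A$ has an accepting run.*

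*Proof.* Head $k$ has four registers, $e_k,e'_k,g_{k,0},g_{k,1}$. Its *gaps* are $d_0=g_{k,0}-e_k$ and $d_1=g_{k,1}-e_k$. The initial state runs no register and tests
$$e_1=e'_1=e_2=e'_2,\qquad g_{1,0}=g_{2,0},\qquad g_{1,1}=g_{2,1}.$$
A transition $\tau$ in which head $k$ reads $a$ is simulated by four consecutive states:

| state | running registers | tests |
|---|---|---|
| $\tau^1$ | $e_k,\ g_{k,0},\ g_{k,1}$ | none |
| $\tau^2$ | none | $g_{k,1-a}=e'_k$ |
| $\tau^3$ | $e'_k,\ g_{k,a}$ | none |
| $\tau^4$ | none | $e_k=e'_k\le g_{k,a}$ |

The initial state leads to $\tau^1$ whenever $\tau$ leaves the initial state of $\m{A}$. The state $\tau^4$ leads to $\sigma^1$ whenever $\sigma$ starts where $\tau$ ends. The accepting states are the $\tau^4$ with $\tau\in F$.

Before $\tau^1$ we have $e_k=e'_k$. The test in $\tau^2$ forces $\tau^1$ to last exactly $d_{1-a}$. The equality in $\tau^4$ then forces the same duration on $\tau^3$. Overall, $g_{k,a}$ drops by $2d_{1-a}$ and the other three registers of the head drop by $d_{1-a}$.

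Hence the four states can be traversed exactly when $d_a\ge d_{1-a}>0$, and their effect is to replace $d_a$ by $d_a-d_{1-a}$. This is one step of the subtractive Euclidean algorithm.

Suppose that $\mathcal P$ has an accepting execution. Some head moves infinitely often. Its gaps are positive before every move, and therefore also after every move. So each bit it reads is the index of the *strictly* larger gap. The other head starts with the same gaps. By induction on the number of its moves, it passes through the same pairs of gaps and reads the same bits. The simulated transitions thus form an accepting run.

Conversely, take an accepting run on a word $w$. By fairness, $w=0^{n_0}1^{n_1}0^{n_2}\cdots$, with $n_0\ge0$ and $n_i\ge1$ for $i\geq1$. Start with $e_k=e_k'=1/2$ and with gaps satisfying
$$d_0+d_1=\frac1{10},\qquad \frac{d_0}{d_1}=n_0+\cfrac1{n_1+\cfrac1{n_2+\cdots}}\ .$$
In the subtractive algorithm on this pair, the indices of the larger gaps spell $w$. So the run can be simulated.

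The states without running registers occur at the odd positions of the path, and we give them duration $1$. A move whose two running states last $\delta$ each lowers $d_0+d_1$ by $\delta$. Each register therefore runs for at most $1/5$ in total, and the execution is tame. ∎

### 5.2. Executions as curves

Fix a stopwatch program $\mathcal P$. The coordinate $x$ will be time. The registers will be curves inside a horizontal band, and the states will be written on a tape above the band. A stopped register follows a line $y=\text{const}$, and a running one follows a line $s=\text{const}$.

We use a tape $T$ for $\{x,s\}$, with labels $\rhd$ and $(\gamma,j)$, where $\gamma$ is a state. The *successors* of $(\gamma,j)$ are the labels $(\gamma',j+1)$ with an edge from $\gamma$ to $\gamma'$. The only successor of $\rhd$ is the initial state with phase $1$. Let $T^{\rm acc}$ be the disjunction of the tape letters of accepting states.

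Take further letters $b$, $C_\lambda$, and $u_i$ for each register $i$. Define $U_i$ and $V_i$ from $u_i$ as in Example 2.2, and put
$$Z=\langle y{\uparrow}\rangle b\wedge\langle y{\downarrow}\rangle b,\qquad \mathrm{see}\,\psi=\langle x{\downarrow},s{\uparrow}\rangle\psi,\qquad \Phi_\lambda=\mathrm{see}\,T_\lambda\wedge\neg\,\mathrm{see}\,T^{j+1},$$
where $j$ is the phase of $\lambda$. The formula $Z$ always defines an open horizontal band, possibly empty or unbounded. The formula $\Phi_\lambda$ will tell a point of the band that the current label is $\lambda$.

The formula $\psi_{\mathcal P}$ asserts $\mathsf E\,C_\rhd$, that $T$ is a tape, and that the following hold everywhere. In S5–S7, $\lambda$ ranges over the labels $(\gamma,j)$.

- **(S1)** $T\to\neg\langle y{\uparrow}\rangle T$, and $Z\to\langle y{\uparrow}\rangle T$;
- **(S2)** $C_\lambda\to\mathrm{read}_T^{x,s}(\lambda)\wedge\bigvee\langle x\bowtie s\rangle C_{\lambda'}$, the disjunction ranging over the successors $\lambda'$ of $\lambda$;
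- **(S3)** $Z\wedge\langle x{\downarrow}\rangle T\to\mathrm{see}\,T$, and $Z\to\neg\bigwedge_j\mathrm{see}\,T^j$;
- **(S4)** $\langle x{\downarrow}\rangle(Z\wedge U_i)\wedge\langle x{\uparrow}\rangle(Z\wedge V_i)$, for every register $i$;
- **(S5)** $Z\wedge\Phi_\lambda\wedge U_i\to\langle x{\downarrow},y{\downarrow}\rangle(Z\wedge\neg\Phi_\lambda\wedge U_i)$, if $i$ does not run in $\gamma$;
- **(S6)** $Z\wedge\Phi_\lambda\wedge V_i\to\langle x{\downarrow},s{\uparrow}\rangle(Z\wedge\neg\Phi_\lambda\wedge V_i)$, if $i$ runs in $\gamma$;
- **(S7)** $Z\wedge\Phi_\lambda\wedge U_{i'}\to U_i$, if $\gamma$ tests $h_i\le h_{i'}$;
- **(S8)** $\langle x{\uparrow}\rangle T^{\rm acc}$.

By S1, the tape lies on a horizontal line $y=y_T$ above the band. A point $p$ of the band therefore sees exactly the tape points whose abscissa lies in the open interval
$$\bigl(x(p)-(y_T-y(p)),\ x(p)\bigr).\tag{$*$}$$

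**Proposition 5.2 (completeness).** *If $\mathcal P$ has a tame accepting execution, then $\psi_{\mathcal P}$ is satisfiable over $\mathbb F^2$.*

*Proof.* By tameness, $x_n\to\infty$. Extend each $h_i$ as a constant to the left of $x_1$. Put $x_0=x_1-1$, $\lambda_0=\rhd$, and $\lambda_n=(\gamma_n,n)$ for $n\geq1$. Let $\bar x_n$ be the midpoint of $[x_n,x_{n+1}]$.

Let $b$ hold where $0<y<1$, and let $u_i$ hold where $y>h_i(x)$. Then $Z$, $U_i$, and $V_i$ hold exactly where $0<y<1$, $y>h_i(x)$, and $y<h_i(x)$, respectively. The tape consists of the blocks
$$B_n=\{(\xi,3)\in\mathbb F^2 : x_n<\xi<\bar x_n\},$$
labelled $\lambda_n$. Conditions T1–T3, S1, S4, and S8 are immediate.

**The walker.** Choose rationals with $x_0-\frac12<\ell_0<x_0$ and $\bar x_n<\ell_{n+1}<r_n<x_{n+1}$. Put $C_{\lambda_n}$ on the point $c_n$ given by
$$(x,\,s-3)=(r_n,\ell_n)\ \text{ for even }n,\qquad (x,\,s-3)=(\ell_n,r_n)\ \text{ for odd }n.$$
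A tape point $(\xi,3)$ crosses $c_n$ in $(x,s)$ exactly when $\ell_n<\xi<r_n$. So the window of $c_n$ is $B_n$. Since $\ell_{n+1}<r_n$ and $\ell_n<r_{n+1}$, consecutive points cross. This proves S2.

**The current label.** For $p$ in the band, the interval $(*)$ has length strictly between $2$ and $3$. If $x(p)\le x_0$, no tape point lies to the left of $p$.

Suppose that $x_n<x(p)\le x_{n+1}$. Then $p$ sees a point of $B_n$ and none of a later block. The blocks it sees are consecutive, and there are at most seven of them. Otherwise $(*)$ would contain six consecutive intervals $[x_t,x_{t+1}]$, three of which have length $1$.

This proves S3. It also shows that $\Phi_\lambda$ holds at $p$ exactly for $\lambda=\lambda_n$. Condition S7 follows.

**The registers.** Let $n\ge1$, and let $p$ be in the band with $x_n<x(p)\le x_{n+1}$.

If $i$ does not run in $\gamma_n$ and $p$ satisfies $U_i$, then $y(p)>h_i(x_n)$. By continuity, a rational point slightly to the left of $x_n$ and slightly above the curve witnesses S5.

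If $i$ runs in $\gamma_n$ and $p$ satisfies $V_i$, then $s(p)<x_n+h_i(x_n)$. A rational point slightly to the left of $x_n$ and slightly below the curve witnesses S6. ∎

**Proposition 5.3 (soundness).** *If $\psi_{\mathcal P}$ is satisfiable over $\mathbb F^2$, then $\mathcal P$ has an accepting execution.*

*Proof.* Condition S2 provides a walker $c_0,c_1,\dots$ whose label changes at every step. By Lemma 3.4, all the blocks $B_n$ exist. For $n\ge1$ their labels are $\lambda_n=(\gamma_n,n)$, where $\gamma_1\gamma_2\cdots$ is a path from the initial state. For $n\ge1$, define the real number
$$x_n=\inf\{x(a):a\in B_n\}.$$

**The times increase to infinity.** The window of $c_n$ consists of the tape points with abscissa in some open interval. It contains a point $a\in B_n$ and no point of $B_{n+1}$. Hence $x_n\le x(a)<x_{n+1}$.

Suppose that $x_n$ tends to a finite limit. The band is non-empty by S4. Take a point of the band at a fixed height and just to the right of the limit. By $(*)$, it sees $B_n$ for all large $n$, contrary to S3.

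So $x_n\to\infty$, and every tape point lies in some $B_n$. By S8, infinitely many $\gamma_n$ are accepting.

**The band carries the current label.** We claim that every point $p$ of the band with $x_n<x(p)<x_{n+1}$ satisfies $\Phi_{\lambda_n}$.

Some point of $B_n$ lies to the left of $p$, and no point of a later block does. By S3, $p$ sees some tape point. By $(*)$, it then sees all later tape points to its left, so it sees a point of $B_n$. If it also saw phase $n+1$, this would be in a block $B_t$ with $t\le n-8$. It would then see all nine phases, contrary to S3. This proves the claim.

**The curves obey the program.** Let $h_i$ be the function defined by $u_i$ in Example 2.2. By S4, both $U_i$ and $V_i$ hold somewhere, so $h_i$ is real-valued and continuous.

Condition S4 also gives points of the band above the curve arbitrarily far to the left, and below the curve arbitrarily far to the right. As $h_i$ is non-increasing, its whole graph lies strictly inside the band.

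Fix $n\ge1$ and $\xi\in\mathbb F$ with $x_n<\xi<x_{n+1}$.

Suppose that $i$ does not run in $\gamma_n$. Take $p=(\xi,\eta)$ in the band with $\eta>h_i(\xi)$. By the claim, S5 applies at $p$. Let $q$ be the witness. It lies in the band to the left of $p$ and falsifies $\Phi_{\lambda_n}$, so the claim gives $x(q)\le x_n$. Hence
$$h_i(x_n)\le h_i(x(q))<y(q)<\eta .$$
Letting $\eta$ decrease to $h_i(\xi)$, we obtain $h_i(x_n)\le h_i(\xi)$. By monotonicity, equality holds.

Suppose that $i$ runs in $\gamma_n$. Take $p=(\xi,\eta)$ in the band with $\eta<h_i(\xi)$. The witness $q$ for S6 again has $x(q)\le x_n$. Hence
$$x_n+h_i(x_n)\ge x(q)+h_i(x(q))>s(q)>\xi+\eta .$$
Letting $\eta$ increase to $h_i(\xi)$, we obtain $x_n+h_i(x_n)\ge\xi+h_i(\xi)$. Again equality holds by monotonicity.

Suppose that $\gamma_n$ tests $h_i\le h_{i'}$. If $h_{i'}(\xi)<h_i(\xi)$, a point with abscissa $\xi$ between the two curves would violate S7.

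By continuity, these conclusions extend to all real $\xi\in[x_n,x_{n+1}]$. The path, the times, and the curves therefore form an accepting execution. ∎

## 6. Upper bounds and the classification

Over the reals, a labelling is an uncountable object, so even membership in the analytical hierarchy needs an argument. We use the fact that the cones are open.

**Proposition 6.1.** *For every arrangement $H$, satisfiability for $\mathrm{CL}(H)$ over $\mathbb F^d$ is in $\Sigma^1_1$. If $m=d$, satisfiability over $\mathbb Q^d$ is in $\Pi^0_1$.*

*Proof.* Over $\mathbb Q^d$, a table of the truth values of all subformulas at all points is a countable object, and its correctness is arithmetical. This gives the bound $\Sigma^1_1$.

For $m=d$, we follow the argument given for the plane in [11, Section 2]. Take the forms as coordinates, and translate the formula into first-order logic over a dense linear order without endpoints, with a $d$-ary predicate for each letter. By the theorems of Löwenheim–Skolem and Cantor, the translation has a model exactly when the formula is satisfiable over $\mathbb Q^d$. First-order satisfiability is in $\Pi^0_1$.

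It remains to consider $\mathbb R^d$. A *certificate* for $\varphi$ consists of:

- for each subformula $\theta=\Diamond_K\psi$, a set $Q_\theta\subseteq\mathbb Q^d$, which codes the open set $O_\theta=Q_\theta-K$;
- a sequence of distinct points $p_0,p_1,\dots$ of $\mathbb R^d$, with sets $A_0,A_1,\dots$ of letters of $\varphi$.

We evaluate subformulas at a pair $(p,A)$ by reading the letters from $A$ and declaring $\theta=\Diamond_K\psi$ true when $p\in O_\theta$. The pair is *safe* if $p-K\subseteq O_\theta$ whenever $\theta=\Diamond_K\psi$ and $\psi$ is true at $(p,A)$. The certificate is *valid* if:

1. every $(p_j,A_j)$ is safe, and $\varphi$ is true at $(p_0,A_0)$;
2. every $p\in\mathbb R^d$ belongs to some safe pair;
3. for each $\theta=\Diamond_K\psi$, the set $O_\theta$ is covered by the sets $p_j-K$ for which $\psi$ is true at $(p_j,A_j)$.

Given a valid certificate, label $p_j$ with $A_j$ and label every other point safely. Induction on subformulas shows that the declared truth values are the actual ones. The modal step uses safety in one direction and condition 3 in the other.

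Conversely, given a model, let $Q_\theta$ be the set of rational points satisfying $\theta$. As $K$ is an open convex cone, $O_\theta$ is the truth set of $\theta$. By Lindelöf's theorem, countably many witnesses suffice for condition 3. So a valid certificate exists.

A certificate can be coded by a set of integers, and it remains to show that validity is arithmetical. Call an open set *coded* if it is the union of a family of rational boxes that is arithmetical in the certificate. By compactness, inclusion between coded open sets is arithmetical: every closed rational box inside a box of the first family must be covered by finitely many boxes of the second.

The inclusion $p-K\subseteq O_\theta$ fails exactly when $p\in q+K$ for some rational $q\notin O_\theta$. So it fails on a coded open set. Hence the points violating condition 2 form a Boolean combination of finitely many coded open sets, which is a finite union of differences of coded open sets. Its emptiness is a finite conjunction of inclusions. Condition 3 has the same form, and condition 1 concerns only countably many given points. ∎

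We can now state the main result.

**Theorem 6.2.** *Let $H$ be an arrangement of $m$ forms in dimension $d\ge2$. Satisfiability for $\mathrm{CL}(H)$ over $\mathbb Q^d$ is*

1. *in PSPACE if $m=d=2$;*
2. *$\Pi^0_1$-complete if $m=d\ge3$;*
3. *$\Sigma^1_1$-complete if $m>d$.*

*Over $\mathbb R^d$, it is $\Sigma^1_1$-complete whenever $m\ge3$.*

*Proof.* In case 1, the logic is a fragment of Cone Logic, whose satisfiability problem over the rational plane is in PSPACE [11]. The other upper bounds are Proposition 6.1.

By Lemma 3.1 and Propositions 4.1 and 4.2, satisfiability for $\mathrm{CL}(H_{\rm oct})$ is $\Pi^0_1$-hard over $\mathbb Q^3$ and $\Sigma^1_1$-hard over $\mathbb R^3$. By Lemmas 3.1 and 5.1 and Propositions 5.2 and 5.3, satisfiability for $\mathrm{CL}(H_{\rm hex})$ is $\Sigma^1_1$-hard over both fields. Lemma 2.3 transfers these bounds to $H$. ∎

In all the $\Sigma^1_1$-complete cases, the valid formulas are not recursively enumerable, so the logic has no recursive axiomatization.

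**Remark 6.3.** The lower bounds are inherited by every language in which the open cones are definable. They therefore apply to variants with half-open cones or additional modalities along an axis, in the style of [11]. Over $\mathbb R^d$, they do not use the rationality of the coefficients. In particular, they cover the partition of the real plane into $2m$ equal sectors, for every $m\ge3$.

## 7. Cone-shaped directions and modal logics of time intervals

An interval $[x,s]$, with $x<s$, can be viewed as a point of the plane. The four quadrants then compare two intervals by their starts and their ends. This correspondence is how Cone Logic yields decision procedures for interval temporal logics [11, Section 7].

The third form $y=s-x$ is the *duration*. Comparing durations is a standard refinement of interval constraint calculi [12]. Consider the interval logic with six modalities, which lead from an interval to:

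- a strict sub-interval, or a strict super-interval;
- a longer, or a shorter, interval that starts later and ends later;
- a longer, or a shorter, interval that starts earlier and ends earlier.

**Theorem 7.1.** *Satisfiability for this logic is $\Sigma^1_1$-complete over the intervals of $\mathbb Q$, and $\Sigma^1_1$-hard over the intervals of $\mathbb R$.*

*Proof.* The intervals form the half-plane $y>0$, and the six modalities are those of $H_{\rm hex}$ restricted to it.

In each derived modality of Lemma 2.1, list first the cones on which $y$ is positive. The intermediate points then lie at least as high as the lower of the two endpoints. So the derived modalities keep their meaning in the half-plane, and Example 2.2 remains valid there.

In the model of Proposition 5.2, all labelled points and all witnesses needed at points of the half-plane have $y>0$. In particular, $y(c_n)=3\pm(r_n-\ell_n)$ with $r_n-\ell_n<3/2$. The proof of Proposition 5.3 only chooses points of the band and witnesses supplied by the formula. Both propositions thus hold in the half-plane, and hardness follows from Lemmas 3.1 and 5.1.

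The upper bound over $\mathbb Q$ is obtained as in Proposition 6.1. ∎

## 8. Conclusions

We have determined the complexity of the modal logic of every arrangement of at least three hyperplanes, over both the rationals and the reals. None of these logics is decidable, so the decision method of Cone Logic extends neither to more dimensions nor to more lines. A third independent form allows two readers to move at different speeds along one chain of points. A third dependent form allows exact arithmetic on distances.

The case of two lines in the real plane, raised in [11], lies outside this paper. Our proofs also leave three other questions unanswered. The first concerns partitions that do not come from hyperplanes, such as the partition of the plane into five equal sectors, where the modalities have no converses. The second is to find the maximal decidable fragments obtained by keeping only some of the cones. The third is whether the six-cone logic remains undecidable when its modalities range over a finite set of points, since our simulation of registers relies on density.
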